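\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\C}{\mathscr C}
\newcommand{\Nc}{\mathcal N_c}
\newcommand{\Rem}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{\varphi}
\newcommand{\vt}{\vartheta}

\title{The Ball Maximises the Critical Intensity\\ of the Random Connection Model in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

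\begin{document}
\maketitle

\begin{abstract}
We prove that in every sufficiently high dimension the Gilbert disk model is the hardest random connection model to percolate. Among all connection functions with a given integral, the critical intensity is maximal exactly for the indicator functions of ellipsoids, and we give a quadratic stability bound. It follows that ellipsoids are the only compact grains that maximise the threshold of the Boolean model with aligned grains.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
Thresholds in continuum percolation are not known in closed form, but one can still try to compare them. The basic comparison problem is this: \emph{At a given mean degree, which rule of connection makes percolation hardest?}

The expected answer is the ball. Jonasson \cite{Jon01} proved that among planar convex grains of given area the critical intensity is smallest for triangles (see also \cite{RT02}). He also proved that it is largest for some centrally symmetric grain, without identifying that grain. Franceschetti, Booth, Cook, Meester and Bruck \cite{FBCMB} compared discs with other shapes and with unreliable connections, and found discs to be the hardest. With $99.99\%$ confidence, the critical mean degree lies in $[4.508,4.515]$ for the disc and in $[4.392,4.398]$ for the square \cite{BBW05}. Torquato and Jiao \cite{TJ13} conjectured that spheres have the highest threshold among convex particles in every dimension.

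To our knowledge, the optimality of the ball has not been proved in any dimension $d\ge2$, even among convex sets. We prove it in all sufficiently high dimensions, among all connection functions, and we determine the cases of equality.

\subsection{The Model}
A \emph{connection function} is a measurable even function $\ph\colon\R^d\to[0,1]$ with $0<q_\ph:=\int\ph<\infty$. The random connection model (RCM) $\xi$ has as its vertex set a Poisson process $\eta$ of intensity $\lambda$ on $\R^d$. Two vertices $x,y$ are adjacent with probability $\ph(x-y)$, independently for different pairs. Let $\lambda_c(\ph)$ be the infimum of the intensities at which $\xi$ has an infinite component. The \emph{critical mean degree}
\[
\Nc(\ph):=q_\ph\lambda_c(\ph)
\]
does not change when $\ph$ is composed with an invertible linear map. We write $B$ for the centred ball of volume one, $R$ for its radius, and $b:=\one_B$. The RCM with connection function $b$ is the Gilbert disk model.

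One always has $\Nc\ge1$ \cite{Pen91}, and $\Nc\to1$ as $d\to\infty$ for suitable radial connection functions \cite{MPS97}. Write $\star$ for convolution. Under assumptions on the convolution powers and the Fourier transform of $\ph$, Dickson and Heydenreich \cite{DH25} obtained an asymptotic expansion that begins
\begin{equation}\label{eq:DH}
\Nc(\ph)=1+q_\ph^{-2}\ph^{\star3}(0)+\tfrac32q_\ph^{-3}\ph^{\star4}(0)+\dotsb.
\end{equation}

\subsection{Results}
We measure the asymmetry of $\ph$ by
\[
\alpha(\ph):=\inf\big\{q_\ph^{-1}\|\ph-\one_E\|_1 : E\text{ a centred ellipsoid of volume }q_\ph\big\}\in[0,2].
\]

\begin{theorem}\label{thm:main}
There is $d_0<\infty$ such that for every $d\ge d_0$ and every connection function $\ph$ on $\R^d$,
\begin{equation}\label{eq:main}
\Nc(\ph)\le\Nc(b)-d^{-5}\Big(\frac34\Big)^{d/2}\alpha(\ph)^2 .
\end{equation}
Moreover, $\Nc(\ph)=\Nc(b)$ if and only if $\ph$ is almost everywhere equal to the indicator function of a centred ellipsoid.
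\end{theorem}

\begin{remark}
The dimension $d_0$ does not depend on $\ph$, and $\ph$ need not be radial, monotone or of finite variance. The factor $(3/4)^{d/2}$ is optimal up to a power of $d$, by Corollary~\ref{cor:sup} and the bound $\Nc\ge1$. \hfill$\diamond$
\end{remark}

\subsection{Applications}
For a compact set $K\subset\R^d$ of positive volume $|K|$, let $\lambda_c[K]$ be the critical intensity of the Boolean model $\bigcup_{x\in\eta}(x+K)$.

\begin{corollary}
For $d\ge d_0$ we have $|K|\lambda_c[K]\le\lambda_c[B]$, with equality if and only if $K$ is an ellipsoid.
\end{corollary}

\begin{proof}
The intersection graph of the grains is the RCM with connection function $\one_{K-K}$. By the Brunn--Minkowski inequality and Theorem~\ref{thm:main},
\[
|K|\lambda_c[K]=\frac{|K|}{|K-K|}\,\Nc(\one_{K-K})\le2^{-d}\Nc(b)=\lambda_c[B].
\]
Equality in the Brunn--Minkowski inequality forces $K$ to be convex and centrally symmetric \cite{Gar02}. Then $K-K$ is a translate of $2K$, and the equality case of the theorem applies.
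\end{proof}

Combining the theorem with the value of $\Nc(b)$ found in \cite{DH25} gives the best bound that is valid for all models.

\begin{corollary}\label{cor:sup}
As $d\to\infty$,
\[
\sup_\ph\Nc(\ph)=1+(1+o(1))\Big(\frac{27}{2\pi d}\Big)^{1/2}\Big(\frac34\Big)^{d/2}.
\]
\end{corollary}

\subsection{Discussion}
The closest earlier work is \cite{DH25}. Its discussion attributes the maximality of the ball to \cite{Jon01}, but that paper proves only the planar statements quoted above.

The expansion \eqref{eq:DH} does suggest the theorem, because the ball maximises $\ph^{\star3}(0)$ by the Riesz--Sobolev inequality. However, no number of terms can prove it. In a fixed dimension, $\ph$ may be so close to $b$ that the error term is larger than the gain. We need to know how the whole remainder depends on $\ph$. The proof has three ingredients.

First, we bound the convolution powers of the two-point function uniformly in $\ph$. We start from the differential inequalities of Aizenman and Newman \cite{AN84}. Running a bootstrap on such inequalities is the approach of Duminil-Copin, Markar, Panis and Slade \cite{DMPS}. We close the bootstrap with the sharp Young inequality, which needs no regularity of $\ph$.

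Second, we use the lace expansion of Hara and Slade \cite{HS90}, in the continuum form of Heydenreich, van der Hofstad, Last and Matzke \cite{HHLM}. We bound its first and second variations in $\ph$ up to the critical point, through an ear decomposition that treats all coefficients at once. Linear invariance of the model then turns the bound on the second variation into a Lipschitz bound on the first.

Third, we need stability for the Riesz--Sobolev inequality with constants polynomial in $d$. Here we follow the strategy of Christ \cite{Chr17} (see also \cite{FL19}): a spectral analysis near the ball, and a symmetrisation flow far from it. A similar passage from local to global was used to track the dimension in \cite{DEFFL}.

We have not computed $d_0$, and the problem remains open in low dimensions, including the plane. The conjecture of \cite{TJ13} also covers randomly rotated grains. These form a marked RCM, which we do not treat.

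\section{Preliminaries}
From now on $d$ is large. Constants $C,c\in(0,\infty)$ may change from line to line and do not depend on $d$, $\lambda$ or $\ph$. Terms $o(\cdot)$ refer to $d\to\infty$ and are uniform in $\lambda$ and $\ph$. We put
\[
\vt:=(3/4)^{d/2},\qquad\kappa:=(16/27)^{d/2},\qquad\text{so that}\qquad\vt^2\le\kappa=(8/9)^d\vt .
\]
Let $\Phi$ be the set of connection functions with $\frac12\le q_\ph\le1$, and $\Phi_1$ the subset with $q_\ph=1$. We write $T(\ph):=\ph^{\star3}(0)$.

The graphs $\xi^x$ and $\xi^{x,y}$ are obtained by adding the indicated vertices, and $\C(x)$ is the cluster of $x$ in $\xi^x$. Let $\tau(x)=\tau_\lambda(x)$ be the probability that $0$ and $x$ are connected in $\xi^{0,x}$, and put
\[
X:=\int\tau,\qquad\chi=\chi(\lambda,\ph):=\E|\C(0)|=1+\lambda X.
\]
For every connection function, $\chi<\infty$ when $\lambda<\lambda_c$ and $\chi=\infty$ when $\lambda>\lambda_c$; see \cite{Mee95}, and \cite{CD23} for this generality.

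\paragraph{Mecke's Equation and the BK Inequality.}
We use Mecke's equation and the Margulis--Russo formula as in \cite[Section~2]{HHLM}. The BK inequality \cite[Theorem~2.1]{HHLM} is used in the following form. Add finitely many deterministic vertices to $\xi$, and let $\{x_1,y_1\},\dots,\{x_m,y_m\}$ be distinct pairs of them. The probability that each pair is joined by a path with interior in $\eta$, the $m$ interiors being disjoint, is at most $\prod_j\tau(x_j-y_j)$. In particular,
\begin{equation}\label{eq:firststep}
\tau\le\ph+\lambda\ph\star\tau\le\ph+\lambda\tau^{\star2}.
\end{equation}

\paragraph{Thinnings.}
For a finite set $A\subset\R^d$ let $\beta_A(x):=1-\prod_{a\in A}(1-\ph(x-a))$. Let $\chi_A(y)$ be the expected size of the cluster of $y$ after each point $x\in\eta$ has been deleted independently with probability $\beta_A(x)$. Conditionally on $\C(y)$ and its edges, the rest of $\xi^y$ is an RCM on a Poisson process of intensity $\lambda(1-\beta_{\C(y)})$; see \cite[Section~3]{HHLM}. We call this \emph{conditioning on the cluster}.

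\paragraph{Young's Inequality.}
With its sharp constant \cite{Bec75,BL76}, Young's inequality gives
\begin{equation}\label{eq:Young3}
\|f_1\star f_2\star f_3\|_\infty\le\vt\prod_{i=1}^3\|f_i\|_{3/2},\qquad\|f_1\star f_2\|_2\le\kappa^{1/2}\|f_1\|_{4/3}\|f_2\|_{4/3},
\end{equation}
and therefore
\begin{equation}\label{eq:Young4}
\|f_1\star f_2\star f_3\star f_4\|_\infty\le\kappa\prod_{i=1}^4\|f_i\|_{4/3}.
\end{equation}
Thus $\ph^{\star3}\le\vt$ for every $\ph\in\Phi$.

\medskip
The next lemma is a continuum version of the inequalities in \cite{AN84}.

\begin{lemma}\label{lem:diff}
For $\lambda<\lambda_c$ and $\varepsilon>0$,
\begin{equation}\label{eq:sprinkle}
\tau_{\lambda+\varepsilon}\le\sum_{k\ge1}\varepsilon^{k-1}\tau_\lambda^{\star k},\qquad\lambda_c-\lambda\ge\frac1X\ge\frac\lambda\chi .
\end{equation}
The function $X$ is locally Lipschitz on $[0,\lambda_c)$, and $X'\ge X^2-\chi^2\tau^{\star3}(0)$ almost everywhere.
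\end{lemma}

\begin{proof}
Superpose independent Poisson processes of intensities $\lambda$ and $\varepsilon$, and cut a path at its points from the second process. Mecke's equation and the BK inequality give the first bound. Integrating it gives $X(\lambda+\varepsilon)\le X/(1-\varepsilon X)$ when $\varepsilon X<1$. This proves the second bound and the Lipschitz property.

By the Margulis--Russo formula and translation invariance, $X'$ is the integral over $x,y$ of the probability that a vertex added at $0$ is pivotal for connecting $x$ to $y$. Conditioning on $\C(x)$ and integrating over $y$ gives
\[
\lambda X'=\int\E\big[\beta_{\C(x)}(0)\big(\chi_{\C(x)}(0)-1\big)\big]\dd x .
\]
A vertex that the thinning removes from the cluster of $0$ is reached by a path containing a deleted point. Hence $\chi-\chi_A(0)\le\lambda\chi\int\tau(z)\beta_A(z)\dd z$. Also $\E\beta_{\C(x)}(0)=\tau(x)$. If both $0$ and $z$ are adjacent to $\C(x)$, then paths to them from $x$ branch at $x$ or at a point $y\in\eta$. So
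\[
\E\big[\beta_{\C(x)}(0)\beta_{\C(x)}(z)\big]\le\tau(x)\tau(x-z)+\lambda\int\tau(x-y)\tau(y)\tau(y-z)\dd y .
\]
The right-hand side integrates over $x$ to $\chi\tau^{\star2}(z)$. Altogether $\lambda X'\ge\lambda X^2-\lambda\chi^2\tau^{\star3}(0)$.
\end{proof}

\begin{lemma}\label{lem:conv}
Fix an integer $K\ge6$. For $d$ large, every $\ph\in\Phi$ has $\lambda_c\le3$, and for all $\lambda<\lambda_c$,
\[
\tau^{\star2}\le\ph^{\star2}+C\ph^{\star3}+C\kappa,\qquad\tau^{\star3}\le\ph^{\star3}+C\kappa,\qquad\tau^{\star k}\le C\kappa\quad(4\le k\le K).
\]
The constant $C$ and the required dimension depend only on $K$.
\end{lemma}

\begin{proof}
After a dilation we may assume that $q_\ph=1$, provided we show that $\lambda_c\le10/9$. Put $a_k:=\|\tau^{\star k}\|_2$. By \eqref{eq:sprinkle}, $a_k$ is locally Lipschitz and $a_k'\le ka_{k+1}$.

By \eqref{eq:Young3} and $\|F\|_{4/3}^2\le\|F\|_1\|F\|_2$, we have $a_{2k}\le\kappa^{1/2}X^ka_k$. By Plancherel's theorem and H\"older's inequality, $a_k$ is log-convex in $k$. Therefore
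\begin{equation}\label{eq:logconvex}
a_{k+1}\le a_k^{1-1/k}a_{2k}^{1/k}\le\kappa^{1/(2k)}Xa_k .
\end{equation}

Let $\lambda_1:=\sup\{\lambda<\min(\lambda_c,2):\tau_\lambda^{\star3}(0)\le1/100\}$. On $[0,\lambda_1)$ we have $\chi\le3X$, so $X'\ge0.9X^2$. Since $X(0)=1$, this gives $\lambda_1\le10/9$ and $\int_0^{\lambda_1}X^{1/2}\dd\lambda\le3$. For $k\le K+1$ and $d$ large, \eqref{eq:logconvex} gives
\[
(\log a_k)'\le k\kappa^{1/(2k)}X\le\tfrac12(\log X)'.
\]
For $k\ge2$ we have $a_k(0)\le\|\ph\star\ph\|_2\le\kappa^{1/2}$, and so $a_k\le\kappa^{1/2}X^{1/2}$ for $2\le k\le K+1$. We insert this into $a_k'\le ka_{k+1}$ and integrate:
\[
a_k\le a_k(0)+3k\kappa^{1/2}\qquad(1\le k\le K,\ \lambda<\lambda_1).
\]
In particular $\tau^{\star3}(0)\le a_1a_2\le C\kappa^{1/2}<1/200$ on $[0,\lambda_1)$. As $\tau^{\star3}(0)$ is continuous on $[0,\lambda_c)$, it follows that $\lambda_1=\lambda_c$.

For $4\le k\le K$ we now have $\tau^{\star k}\le a_2a_{k-2}\le C\kappa$. The other two bounds follow by expanding \eqref{eq:firststep}.
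\end{proof}

\paragraph{Distance from the Ellipsoids.}
We use the coordinates $t=t(x):=d\log(|x|/R)$ and $\omega:=x/|x|$. In these coordinates $\mathrm dx=e^t\dd t\,\sigma(\mathrm d\omega)$, where $\sigma$ is the uniform probability measure on the unit sphere. Put
\[
Q:=\sigma\{\omega:\omega_1\ge\tfrac12\}.
\]
By Lemma~\ref{lem:sphere}, $cd^{-1/2}\vt\le Q\le Cd^{-1/2}\vt$. Fix $w:=10^{-5}$, let $\Gamma:=\{|t|\le w\}$, and let $\ell:=\max(-w,\min(t,w))$.

\begin{definition}
For $\ph\in\Phi_1$ define
\[
D(\ph):=\int(\ph-b)\ell=\int|\ph-b||\ell|,\qquad\Delta(\ph):=\inf_{A\in SL_d(\R)}D(\ph\circ A).
\]
With $f:=\ph-b$, we also define
\[
u(\omega):=\int_{-w}^wf(t,\omega)e^t\dd t,\qquad v(\omega):=\int_{-w}^w|f(t,\omega)|e^t\dd t,\qquad m:=\int_{\Gamma^c}|f| .
\]
\end{definition}

Clearly $|\Delta(\ph)-\Delta(\psi)|\le\|\ph-\psi\|_1$.

\begin{lemma}\label{lem:position}
Let $\ph\in\Phi_1$ and $D=D(\ph)$. Then
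\begin{equation}\label{eq:uv}
\|u\|_{L^2(\sigma)}^2\le2.01D,\qquad\|v\|_{L^2(\sigma)}^2\le5D,\qquad\Big|\int u\dd\sigma\Big|\le m\le D/w,\qquad\|f\|_1\le CD^{1/2}.
\end{equation}
The infimum defining $\Delta(\ph)$ is attained. If $D(\ph)=\Delta(\ph)$, then $u$ is orthogonal to the spherical harmonics of degree two.
\end{lemma}

\begin{proof}
Let $u_+(\omega)$ and $u_-(\omega)$ be the masses of $|f|e^t\dd t$ on $(0,w]$ and on $[-w,0]$. Since $f$ has the sign of $t$, we have $u=u_+-u_-$ and $v=u_++u_-$. The density $|f|e^t$ is at most $e^w$, so
\[
\int_{-w}^w|t||f|e^t\dd t\ge\frac{u_+^2+u_-^2}{2e^w}.
\]
Together with $\int f=0$ and $D\le2w$, this gives \eqref{eq:uv}.

Minimising $D(\ph\circ A^{-1})$ is the same as maximising the continuous non-negative function
\[
A\mapsto\int\ph(x)\big(w-\ell(Ax)\big)\dd x .
\]
As $\|A\|\to\infty$, the support of $w-\ell(A\,\cdot)$ has constant volume and lies in a slab of vanishing width. The function therefore tends to zero, and its maximum is attained.

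Suppose it is attained at the identity, and differentiate along $A=e^{\varepsilon G}$ with $G$ symmetric and traceless. We obtain $\int_\Gamma\ph(x)\,\omega\cdot G\omega\dd x=0$. The same identity holds for $b$ by symmetry, and so $\int u(\omega)\,\omega\cdot G\omega\dd\sigma=0$.
\end{proof}

\section{Lace Expansion Coefficients}
We only need the spatially integrated form of the expansion in \cite{HS90,HHLM}. We realise it on a single graph, so that all the randomness that depends on $\ph$ consists of independent edges.

\begin{definition}\label{def:layers}
Fix $n\ge1$, $z_0=0$ and $z_1,\dots,z_n\in\R^d$. Let $\eta_1,\dots,\eta_n$ be independent Poisson processes of intensity $\lambda$. Join each pair $x,y$ of points of $\{z_0,\dots,z_n\}\cup\eta_1\cup\dots\cup\eta_n$ independently with probability $\ph(x-y)$. \emph{Layer} $i$ is the subgraph induced on $\eta_i\cup\{z_{i-1},z_i\}$. We write $\C_i$ for the cluster of $z_{i-1}$ in layer $i$ with $z_i$ deleted. The following notions refer to layer $i$.
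\begin{enumerate}
\item A vertex of $\eta_i\cup\{z_i\}$ is \emph{blocked} if $i=1$, or if it is adjacent to $\C_{i-1}$. The root $z_{i-1}$ is not blocked.
\item Let $x,z\ne z_{i-1}$ be connected to $z_{i-1}$. We say that $z$ \emph{separates} $x$ if every path from $z_{i-1}$ to $x$ contains $z$; in particular $x$ separates itself. We say that $x$ is \emph{lost} if every such path contains a blocked vertex.
\item $E_i$ is the event that $z_i$ is connected to $z_{i-1}$, is lost, and is not separated by any other lost vertex.
\end{enumerate}
Put $F_1:=E_1\cap\{z_0\not\sim z_1\}$ and $F_2:=(E_1\cap E_2)\setminus\{z_0\sim z_1\sim z_2\sim z_0\}$. For $n\ge3$ put $F_n:=E_1\cap\dots\cap E_n$. Finally,
\[
\Rem(\ph):=\sum_{n\ge1}(-1)^{n-1}\lambda^n\int\Prob(F_n)\dd z_1\cdots\mathrm dz_n .
\]
\end{definition}

We suppress the dependence on $\lambda$, which is fixed whenever $\ph$ varies. The second variation of $\Rem$ will be controlled by the kernel
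\begin{equation}\label{eq:kernel}
k_\ph(x,y):=\ph^{\star2}(x-y)+\ph^{\star3}(x-y)+\ph(x-y)\big(\ph^{\star2}(x)+\ph^{\star2}(y)+\vt\big)+\kappa .
\end{equation}

\begin{prop}\label{prop:lace}
Let $\ph\in\Phi$ and $\lambda<\lambda_c(\ph)$. Then
\begin{equation}\label{eq:expansion}
1-\frac1{\chi(\lambda,\ph)}=\lambda q_\ph-\lambda^2T(\ph)+\Rem(\ph),\qquad|\Rem(\ph)|\le C\kappa .
\end{equation}
There are even functions $r_\ph$ with the following properties, each holding almost everywhere.
\begin{enumerate}[label=(\alph*)]
\item $|r_\ph|\le C\big(\ph^{\star3}+(\ph^{\star2})^2+\kappa\big)$.
\item $r_{\ph\circ A}=r_\ph\circ A$ whenever $|\det A|=1$.
\item Suppose that $\ph_s:=\ph+sf\in\Phi$ and $\lambda<\lambda_c(\ph_s)$ for all $s\in[0,s_0]$. Then
\begin{align*}
\Rem(\ph_{s_0})-\Rem(\ph)&=\int_0^{s_0}\!\!\int f(x)r_{\ph_s}(x)\dd x\dd s,\\
|r_{\ph_{s_0}}(x)-r_\ph(x)|&\le C\int_0^{s_0}\!\!\int|f(y)|k_{\ph_s}(x,y)\dd y\dd s .
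\end{align*}
\end{enumerate}
\end{prop}

The next two propositions handle connection functions far from the ellipsoids and close to them, respectively.

\begin{prop}\label{prop:triangle}
Every $\ph\in\Phi_1$ satisfies $T(b)-T(\ph)\ge Q\min\{\Delta(\ph),d^{-4}\}$.
\end{prop}

\begin{prop}\label{prop:near}
Let $\ph\in\Phi_1$ satisfy $D(\ph)=\Delta(\ph)\le d^{-4}$. Put $\ph_s:=(1-s)b+s\ph$ and $\lambda_*:=\inf_{s\in[0,1]}\lambda_c(\ph_s)$. Then for $\frac12\le\lambda<\lambda_*$ and $s\in[0,1]$,
\[
\frac1{\chi(\lambda,\ph_s)}\ge\frac1{\chi(\lambda,\ph)}+\frac{1-s}{10}\,Q\Delta(\ph).
\]
\end{prop}

Proposition~\ref{prop:lace} is proved in the subsections below, and the other two propositions in Section~\ref{sec:ball}. We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By linear invariance and Lemma~\ref{lem:position}, we may assume that $\ph\in\Phi_1$ and $D(\ph)=\Delta(\ph)=:\Delta$. We claim that
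\begin{equation}\label{eq:gap}
\lambda_c(b)-\lambda_c(\ph)\ge\tfrac1{10}Q\min\{\Delta,d^{-4}\}.
\end{equation}

Suppose first that $\Delta>d^{-4}$. As $\lambda\uparrow\lambda_c$ we have $\chi\to\infty$, by \eqref{eq:sprinkle}. Hence \eqref{eq:expansion} and $T(\ph)^2\le\kappa$ give
\[
\lambda_c(\ph)=1+T(\ph)+O(\kappa),
\]
and the same holds for $b$. Since $\kappa=o(Qd^{-4})$, Proposition~\ref{prop:triangle} gives \eqref{eq:gap}.

Suppose next that $\Delta\le d^{-4}$. By \eqref{eq:sprinkle} at $\lambda=0$ we have $\lambda_*\ge1$. Proposition~\ref{prop:near} and \eqref{eq:sprinkle} give
\[
\lambda_c(\ph_s)\ge\lambda+\frac\lambda{\chi(\lambda,\ph)}+\lambda\,\frac{1-s}{10}\,Q\Delta\qquad(\tfrac12\le\lambda<\lambda_*).
\]
Taking the infimum over $s$ shows that $\chi(\lambda,\ph)\to\infty$ as $\lambda\uparrow\lambda_*$, so $\lambda_*=\lambda_c(\ph)$. Taking $s=0$ and letting $\lambda\uparrow\lambda_*$ then gives \eqref{eq:gap}.

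By \eqref{eq:uv}, $\alpha(\ph)^2\le C\min\{\Delta,1\}$. The right-hand side of \eqref{eq:gap} is therefore at least $cd^{-9/2}\vt\alpha(\ph)^2$, which proves \eqref{eq:main}. If $\Nc(\ph)=\Nc(b)$, then $D(\ph)=\Delta=0$, and so $\ph=b$ almost everywhere. The converse follows from linear invariance.
\end{proof}

\subsection{Derivation of the Expansion}
Consider $\xi^y$ with root $y$. Declare each point $x\in\eta$ blocked independently with probability $\beta_A(x)$, and use the terminology of Definition~\ref{def:layers}. The expected number of lost vertices is $\chi-\chi_A(y)$.

The vertices that separate a given vertex are linearly ordered, and a lost vertex separates only lost vertices. So every lost vertex is separated by exactly one lost vertex $z$ that no other lost vertex separates. Let $E(y,z;A)$ be the event that an added vertex $z$ is of this kind.

Write $\C=\C(y)$ for the cluster of $y$ without $z$. The event $E(y,z;A)$ is determined by the graph and the marks on $\C\cup\{z\}$. On this event, the vertices separated by $z$ form the cluster of $z$ in the complement of $\C$. Mecke's equation and conditioning on the cluster give
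\[
\chi_A(y)=\chi-\lambda\int\E\big[\one_{E(y,z;A)}\,\chi_{\C}(z)\big]\dd z .
\]
The same argument with every vertex but the root blocked gives $\chi=1+\lambda\int\E[\one_{E_1}\chi_{\C_1}(z_1)]\dd z_1$.

We now substitute the first identity into the second repeatedly, using a new layer each time. This is consistent with Definition~\ref{def:layers}, because the edges inside the layers and the edges that decide blocking belong to disjoint sets of pairs. With $\pi_n:=\lambda^n\int\Prob(E_1\cap\dots\cap E_n)\dd z_1\cdots\mathrm dz_n$, we obtain
\begin{equation}\label{eq:partial}
\Big|1-\frac1\chi-\sum_{n=1}^N(-1)^{n-1}\pi_n\Big|\le\pi_{N+1}.
\end{equation}
The event $\{z_0\sim z_1\}$ is contained in $E_1$ and contributes $\lambda q_\ph$ to $\pi_1$. The triangle event is contained in $E_1\cap E_2$ and contributes $\lambda^2T(\ph)$ to $\pi_2$. Thus \eqref{eq:expansion} will follow once we show that the series for $\Rem$ converges absolutely with sum of absolute values at most $C\kappa$.

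\subsection{Two-Connected Subgraphs}
For a pair $e$ of vertices, let $\nabla_eF$ be the value of $F$ with the edge $e$ present minus its value with $e$ absent. We assign \emph{level} $i$ to $z_i$ and to the points of $\eta_i$. An \emph{ear} of a graph $H$ is a path, not contained in $H$, that meets $H$ exactly in its two distinct endpoints. Adding an ear preserves $2$-connectedness.

\begin{lemma}\label{lem:witness}
There is an absolute constant $L$ with the following property. Let $j\in\{0,1,2\}$, and let $e_1,\dots,e_j$ be distinct pairs with $\nabla_{e_1}\cdots\nabla_{e_j}\one_{F_n}\ne0$. (For $j=0$ this means that $F_n$ occurs.) Then the graph with $e_1,\dots,e_j$ inserted contains a subdivision of a graph $S$ such that:
\begin{enumerate}[label=(\roman*)]
\item $S$ is simple and $2$-connected. It has at least four vertices, which include $z_0,\dots,z_n$. The pairs $e_1,\dots,e_j$ are edges of $S$ and are not subdivided.
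\item Each edge of $S$ is represented by a path whose interior lies in a single $\eta_i$.
\item Each level contains at most $L$ vertices of $S$, and the levels of adjacent vertices differ by at most two.
\item Each edge of $S$ lies on a cycle of $S$ within three consecutive levels.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Relevant paths.} All paths are self-avoiding. A \emph{route} in layer $i$ is a path from $z_{i-1}$ to $z_i$ with interior in $\eta_i$. A \emph{blocking path} from layer $i<n$ starts at $z_{i-1}$, has its interior in $\eta_i$, and ends at a vertex of level $i+1$ that lies on a route in layer $i+1$.

The event $F_n$ is determined by the set of routes and blocking paths. Indeed, the vertices separating $z_i$ are the non-root vertices that lie on every route. The paths in the layer from $z_{i-1}$ to such a vertex are the initial segments of routes. For $i\ge2$, a vertex on a route is blocked exactly when it ends a blocking path. The edges excluded in $F_1$ and $F_2$ are themselves routes or blocking paths.

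Consequently, each $e_k$ lies on a route or on a blocking path once $e_1,\dots,e_j$ are inserted. Also, $F_n$ occurs for some choice of the states of $e_1,\dots,e_j$.

\emph{Step 2: A witness for $F_n$.} Take states for which $F_n$ occurs. Let $y_i$ be the last vertex other than $z_i$ that separates $z_i$, or $y_i:=z_{i-1}$ if there is none. By $E_i$, there is a possibly trivial path $P_i$ in layer $i$ from $z_{i-1}$ to $y_i$ without blocked vertices. In particular $y_1=z_0$.

By Menger's theorem, layer $i$ contains a subgraph $Z_i$ that is either the edge $y_iz_i$ or a cycle through $y_i$ and $z_i$. It meets $P_i$ only in $y_i$, since otherwise $z_i$ could be reached without passing through $y_i$. Put $H_1:=Z_1$.

Let $i\ge2$, and suppose that $H_{i-1}$ contains $z_0,\dots,z_{i-1}$ and has no vertex of level $i$ or higher. Since $z_i$ is lost, $Z_i$ contains a blocked vertex $v_i\ne y_i$. Take a blocking path from $z_{i-2}$ to $v_i$. Let $u_i$ be its last vertex in $H_{i-1}$, and let $W_i$ be its segment from $u_i$ to $v_i$. Note that $u_i\ne z_{i-1}$. Put
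\[
H_i:=H_{i-1}\cup P_i\cup Z_i\cup W_i .
\]
This adds an ear from $z_{i-1}$ through $y_i$ and $v_i$ to $u_i$ and, if $Z_i$ is a cycle, the rest of $Z_i$ as a second ear.

The graph $H_1$ is a cycle or a single edge, and in the latter case $n\ge2$ and the first ear closes it to a cycle. So $H_n$ is $2$-connected. It has at least four vertices: this is clear for $n\ge3$, and for $n=1,2$ it follows from the exclusions in $F_1$ and $F_2$.

\emph{Step 3: Adding the pairs $e_k$.} Suppose that $e_k$ is not yet in the graph. If it lies on a route, add the segment of that route which contains $e_k$ and runs between consecutive vertices of the current graph. This segment is an ear. If $e_k$ lies on a blocking path, first add in the same way an ear of a route through the endpoint of that path, unless the endpoint is already present. Then add the ear of the blocking path that contains $e_k$. Altogether at most four ears are added. Call the result $H$.

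At every stage of Steps 2 and 3, the part of the graph inside each layer already reached is connected. Each ear has both its ends in two consecutive layers, which share a vertex. So each ear closes to a cycle within three consecutive levels. The edges of $H_1$ lie on $Z_1$ or on the cycle closed by the first ear.

\emph{Step 4: The graph $S$.} Take as vertices all the $z_i,y_i,v_i,u_i$, the endpoints of the ears from Step 3, and the endpoints of $e_1,\dots,e_j$. These cut $H$ into paths, each with interior in a single $\eta_i$. From each of these paths that has a non-empty interior, take one interior point as a further vertex. The resulting graph $S$ is simple and has at least four vertices. Each level is met by a bounded number of ears, which gives (iii). The other properties are inherited from $H$.
\end{proof}

\subsection{Bounds on the Diagrams}
Let $g_1,\dots,g_j$ be even, bounded and integrable. For a pair $e=\{x,y\}$ we write $g(e):=g(x-y)$. Let $\mathcal W(e_1,\dots,e_j)$ be the event that the conclusion of Lemma~\ref{lem:witness} holds, and put
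\[
M(g_1,\dots,g_j):=\sum_{n\ge1}\lambda^n\int\E\Big[\sum_{e_1,\dots,e_j\text{ distinct}}\one_{\mathcal W(e_1,\dots,e_j)}\prod_{k=1}^j|g_k(e_k)|\Big]\dd z_1\cdots\mathrm dz_n .
\]

\begin{lemma}\label{lem:diagrams}
For $\ph\in\Phi$ and $\lambda<\lambda_c$,
\begin{gather*}
M(\,)\le C\kappa,\qquad M(g)\le C\int|g|\big(\ph^{\star3}+(\ph^{\star2})^2+\kappa\big),\\
M(g_1,g_2)\le C\iint|g_1(x)||g_2(y)|k_\ph(x,y)\dd x\dd y .
\end{gather*}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:conv} with $K=30L$. Regard $S$ as an abstract graph that records the levels of its vertices, the names $z_i$, the \emph{marked} edges $e_k$, and the indices in (ii). By (iii), there are at most $C^n$ such graphs, each with at most $Cn$ vertices.

For a connected subgraph $S'$ of $S$, define $I(S')$ as follows. Give the edge $e_k$ the factor $|g_k|$ and every unmarked edge the factor $\tau$, and integrate the product over the positions of all vertices but one. Since $S$ is simple, paths assigned to different $\eta_i$ depend on independent random variables. Mecke's equation and the BK inequality therefore bound the $n$-th term of $M$ by $C^n\sum_SI(S)$.

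\emph{Reduction to subgraphs.} Let $S_1,\dots,S_a$ be vertex-disjoint connected subgraphs of $S$ that together contain all marked edges. We claim that
\begin{equation}\label{eq:contract}
I(S)\le C^n\prod_{i=1}^aI(S_i).
\end{equation}
To see this, fix the relative positions of the vertices within each $S_i$, and contract each $S_i$ to a point. Every remaining edge carries a translate of $\tau$. By (iv), it is a loop or lies on a cycle of length at most $3L$ in the contracted multigraph.

Start from one vertex. Repeatedly take an edge that leaves the set of vertices reached so far, and follow its cycle until it returns to that set. Bound all unused edges by one, and integrate out these paths in reverse order. Each path gives a value of $\tau^{\star k}$ with $2\le k\le3L$, which is at most $C$. Integrating over the relative positions proves \eqref{eq:contract}.

\emph{Large $n$.} Let $n\ge30$. For each $i\le n$ divisible by five, choose by (iv) a cycle through $z_i$ within the levels $i-2,\dots,i+2$. These cycles are disjoint, there are at least $n/5$ of them, and at most four of them meet a marked edge. Each of the others has length at least three, and so has $I\le C\vt$. Apply \eqref{eq:contract} to these cycles and to the components formed by the marked edges. This gives
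\[
I(S)\le C^n\vt^{n/5-4}\prod_k\|g_k\|_1 .
\]
For large $d$, the total contribution of $n\ge30$ is at most $C\vt^2\prod_k\|g_k\|_1\le C\kappa\prod_k\|g_k\|_1$.

\emph{Small $n$.} Let $n<30$, so that $S$ has at most $K$ vertices. In a $2$-connected graph any two edges lie on a common cycle. Choose a longest cycle containing the marked edges. If it is a triangle, then by (i) it has an ear of length at least two. By maximality, that ear joins the two ends of a marked edge. We apply \eqref{eq:contract} to the cycle, together with this ear if it is a triangle.

For $j=0$ the cycle has length at least four, which gives $C\kappa$.

For $j=1$ we get $\int|g|\tau^{\star k}$ with $k\ge3$, or $\int|g|\tau^{\star2}\tau^{\star k}$ with $k\ge2$. Both are of the required form, by Lemma~\ref{lem:conv} and $\vt^2\le\kappa$.

For $j=2$ we get the integral of $|g_1(x)||g_2(y)|$ against one of the kernels
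\[
\tau^{\star k}(x-y),\qquad\tau(x-y)\tau^{\star k}(x),\qquad\tau(x-y)\tau^{\star k}(y),\qquad\text{with }k\ge2.
\]
The first is at most $Ck_\ph$ by Lemma~\ref{lem:conv}. For the other two we use $\tau\le\ph+3\tau^{\star2}$ and $\tau^{\star k}\le\ph^{\star2}+C\vt\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lace}]
The bound on $M(\,)$ and \eqref{eq:partial} give \eqref{eq:expansion}. For even, bounded, integrable $g$ put
\[
\mathcal L_\ph(g):=\sum_{n\ge1}(-1)^{n-1}\lambda^n\int\E\Big[\sum_eg(e)\nabla_e\one_{F_n}\Big]\dd z_1\cdots\mathrm dz_n .
\]
This is a linear functional with $|\mathcal L_\ph(g)|\le M(g)$. Hence $\mathcal L_\ph(g)=\int gr_\ph$ for an even function $r_\ph$ satisfying (a). If $|\det A|=1$, the map $x\mapsto Ax$ takes the construction for $\ph\circ A$ to the construction for $\ph$. So $\mathcal L_{\ph\circ A}(g\circ A)=\mathcal L_\ph(g)$, which is (b).

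For (c), restrict the $\eta_i$ to a bounded box $\Lambda$. Given the points, every expectation is affine in each edge probability. Writing $\Prob_s$ and $\E_s$ for the model with $\ph_s$, we obtain
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\Prob_s(F_n)&=\E_s\sum_ef(e)\nabla_e\one_{F_n},\\
\frac{\mathrm d}{\mathrm ds}\E_s\sum_eg(e)\nabla_e\one_{F_n}&=\E_s\sum_{e\ne e'}g(e)f(e')\nabla_e\nabla_{e'}\one_{F_n}.
\end{align*}
Integrate over $s$ and $z_1,\dots,z_n$, and sum over $n$ with the weights $(-1)^{n-1}\lambda^n$.

By Lemma~\ref{lem:witness}, the differences in the restricted model are bounded by $2\cdot\one_{\mathcal W}$, where $\mathcal W$ refers to the unrestricted model. All clusters in the layers are finite, because $\lambda<\lambda_c(\ph_s)$. So $\one_{F_n}$ and each $\nabla_e\one_{F_n}$ converge almost surely as $\Lambda\uparrow\R^d$. Dominated convergence and Lemma~\ref{lem:diagrams} give the first identity in (c), as well as
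\[
|\mathcal L_{\ph_{s_0}}(g)-\mathcal L_\ph(g)|\le C\int_0^{s_0}\!\!\iint|g(x)||f(y)|k_{\ph_s}(x,y)\dd x\dd y\dd s .
\]
As $g$ is an arbitrary even test function, the second claim follows.
\end{proof}

\section{Perturbations of the Ball}\label{sec:ball}
We write $J(t)$ for the value of $b\star b$ at a point with radial coordinate $t$. By Lemma~\ref{lem:sphere},
\begin{equation}\label{eq:slope}
\big(J(0)-J(t)\big)\operatorname{sgn}t\ge0.49\,Q|\ell|\qquad\text{for all }t.
\end{equation}
Let $b_a:=\one_{\{t\le a\}}$, the indicator of the centred ball of volume $e^a$. We shall use two elementary facts.

First, if $F\ge0$ is radial and non-increasing, and $a\ge0$, then
\begin{equation}\label{eq:radial}
F(x)\le e^a\,(F\star b)(0)\qquad\text{whenever }t(x)\ge-a .
\end{equation}

Second, a function near the sphere $|x|=R$ can be spread out radially. For $g\ge0$ supported in $\{|t|\le1\}$, put
\[
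\tilde g(t,\omega):=\frac{\one_{[-1,0]}(t)}{1-e^{-1}}\int_{-1}^1g(t',\omega)e^{t'}\dd t' .
\]
The function $\tilde g$ arises from $g$ by moving mass along rays, through distances at most $3R/d$. For $a\ge0$ the radii of $b_a$ and $b_{a+3}$ differ by at least $3R/d$. Therefore
\begin{equation}\label{eq:thick}
g\star b_a\le\tilde g\star b_{a+3}\qquad(a\ge0).
\end{equation}

\subsection{Bounds on the Quadratic Terms}
In this subsection $\ph\in\Phi_1$ satisfies $D:=D(\ph)=\Delta(\ph)\le d^{-4}$. We write $f=\ph-b$ and $\ph_s=b+sf$.

\begin{lemma}\label{lem:quadratic}
Uniformly in $s\in[0,1]$,
\begin{gather}
|f\star f\star b(0)|\le0.13\,QD,\qquad|f^{\star3}(0)|\le0.01\,QD,\label{eq:quadT}\\
\iint|f(x)||f(y)|k_{\ph_s}(x,y)\dd x\dd y=o(Q)D.\label{eq:quadR}
\end{gather}
\end{lemma}

\begin{proof}
Put $g:=|f|\one_\Gamma$, $h:=|f|\one_{\Gamma^c}$ and $\psi:=b_1+h$. Each of $b$, $\ph_s$ and $|f|$ is at most $\psi$, and $g\le b_1$. By \eqref{eq:thick},
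\[
h\star|f|\star\psi\le h\star\tilde g\star b_4+2h\star h\star\psi,\qquad g\star g\star\psi\le\tilde g\star\tilde g\star b_7+h\star\tilde g\star b_4 .
\]
For $p\in\{\frac43,\frac32\}$, the bounds \eqref{eq:uv} give
\[
\|\tilde g\|_p\le C\|v\|_{L^2(\sigma)}\le CD^{1/2},\qquad\|h\|_p\le m^{1/p}\le CD^{2/3},\qquad\|\psi\|_p\le C.
\]
Since $|f|\star|f|\le g\star g+2h\star|f|$, Young's inequalities \eqref{eq:Young3} and \eqref{eq:Young4} yield
\begin{gather}
\big\|h\star|f|\star\psi\big\|_\infty\le C\vt D^{7/6}=o(Q)D,\label{eq:far}\\
\big\||f|\star|f|\star\psi\big\|_\infty\le C\vt D,\qquad\big\||f|\star|f|\star\psi\star\ph_s\big\|_\infty\le C\kappa D .\label{eq:both}
\end{gather}
In \eqref{eq:far} we used $D^{1/6}\le d^{-2/3}$ and $\vt\le Cd^{1/2}Q$.

\emph{Proof of \eqref{eq:quadR}.} We go through the terms of \eqref{eq:kernel}. By \eqref{eq:both}, $\|f\|_1^2\le CD$ and $\vt^2\le\kappa$, the terms $\ph_s^{\star2}(x-y)$, $\ph_s^{\star3}(x-y)$, $\vt\ph_s(x-y)$ and $\kappa$ contribute at most $C\kappa D$.

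It remains, by symmetry, to treat $\ph_s(x-y)\ph_s^{\star2}(x)$. For $x\notin\Gamma$ we use $\ph_s^{\star2}\le1$ and \eqref{eq:far}. For $x\in\Gamma$, \eqref{eq:radial} gives
\[
\ph_s^{\star2}(x)\le b^{\star2}(x)+2\|f\|_1\le C\vt+Cd^{-2}.
\]
By \eqref{eq:both}, this part contributes at most $Cd^{-2}\vt D=o(Q)D$.

\emph{Proof of \eqref{eq:quadT}.} By \eqref{eq:far}, we may replace $f$ by $f\one_\Gamma$ in both expressions at a cost of $o(Q)D$.

Let $x,y\in\Gamma$ have directions $\omega,\omega'$. Then $|x-y|$ differs from $R|\omega-\omega'|$ by at most $4wR/d$. Outside the set
\[
\mathcal B:=\{(\omega,\omega'):|\omega\cdot\omega'-\tfrac12|\le7w/d\}
\]
it follows that $x-y\notin\Gamma$ and $b(x-y)=\one_{\{\omega\cdot\omega'\ge1/2\}}$. By Lemma~\ref{lem:sphere}(a) and the Schur test,
\[
\iint_{\mathcal B}v(\omega)v(\omega')\,\sigma(\mathrm d\omega)\sigma(\mathrm d\omega')\le21wQ\|v\|^2_{L^2(\sigma)}\le0.002\,QD .
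\]
This bounds the cubic term. It also shows that, up to the same error, the quadratic term equals $\langle u,Uu\rangle$, where $U$ is the operator on $L^2(\sigma)$ with kernel $\one_{\{\omega\cdot\omega'\ge1/2\}}$.

The function $u$ is even. By Lemma~\ref{lem:position}, it has no component of degree two and its mean is at most $m$ in absolute value. Lemma~\ref{lem:sphere}(c) and \eqref{eq:uv} give
\[
|\langle u,Uu\rangle|\le Qm^2+\big(\tfrac1{16}+o(1)\big)Q\|u\|^2_{L^2(\sigma)}\le0.127\,QD.\qedhere
\]
\end{proof}

\subsection{Bounds on the Triangle}
\begin{proof}[Proof of Proposition~\ref{prop:triangle}]
Both $T$ and $\Delta$ are invariant under $SL_d(\R)$. If $\Delta(\ph)\le d^{-4}$, we may assume that $D(\ph)=\Delta(\ph)$. Then $\int f=0$, \eqref{eq:slope} and \eqref{eq:quadT} give
\begin{equation}\label{eq:localT}
T(b)-T(\ph)=3\int f\,\big(J(0)-J\big)-3f\star f\star b(0)-f^{\star3}(0)\ge Q\Delta(\ph).
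\end{equation}

For the general case, call $\psi\in\Phi_1$ \emph{reachable} from $\ph$ if, for every $\varepsilon>0$, there are $\ph=\psi_0,\dots,\psi_N=\psi$ in $\Phi_1$ with
\[
\|\psi_i-\psi_{i-1}\|_1\le\varepsilon\qquad\text{and}\qquad T(\psi_i)\ge T(\ph)-\varepsilon\qquad\text{for all }i.
\]
Reachability is transitive. It is preserved under $L^1$ limits of $\psi$, since $|T(\psi)-T(\psi')|\le3\|\psi-\psi'\|_1$. We claim that $b$ is reachable from every $\ph\in\Phi_1$.

Consider first the Steiner symmetral of $\ph$ in a hyperplane through the origin, say $\{x_1=0\}$. Symmetrisation is an $L^1$ contraction, so we may assume that $\ph$ is an even step function, constant on finitely many boxes. We use the sliding argument of \cite{BLL74}.

For $y\in\R^{d-1}$ and $a\in(0,1)$, the set $\{x_1:\ph(x_1,y)>a\}$ is a finite union of intervals. Move each interval so that its centre $c$ satisfies $\dot c=-c$, and merge intervals when they touch. Integrating the indicators of the moving sets over $a$ gives an $L^1$-continuous path in $\Phi_1$ that converges to the symmetral. For three intervals, $\one_{I_1}\star\one_{I_2}\star\one_{I_3}(0)$ is a non-increasing function of the absolute value of the sum of their centres. Hence $T$ does not decrease along this path, and the symmetral is reachable.

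The symmetric decreasing rearrangement $\ph^*$ is an $L^1$ limit of iterated Steiner symmetrals of $\ph$ \cite{Vol13}, so it is reachable too. Finally, $T\ge T(\ph^*)$ on the segment from $\ph^*$ to $b$. Indeed, replacing a factor $\ph^*$ by $b$ increases its integral against any radial non-increasing function, and convolutions of such functions are again of this kind. This proves the claim.

Now let $\Delta(\ph)>d^{-4}$. In a chain from $\ph$ to $b$, the first $\psi_i$ with $\Delta(\psi_i)\le d^{-4}$ has $\Delta(\psi_i)\ge d^{-4}-\varepsilon$. By \eqref{eq:localT},
\[
T(b)-T(\ph)\ge T(b)-T(\psi_i)-\varepsilon\ge Q(d^{-4}-\varepsilon)-\varepsilon .
\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{Bounds on the First Variation}
Let $\frac12\le\lambda<\lambda_c(b)$. By Proposition~\ref{prop:lace}(b), $r_b$ is almost everywhere equal to a radial function, which we write as $\rho(t)$. By \eqref{eq:expansion}, the first variation of $1-1/\chi$ at $b$ is
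\[
p(t):=\lambda-3\lambda^2J(t)+\rho(t).
\]
We show that $p$ is larger outside the ball than inside it, with a quantitative margin. Near the sphere this needs a Lipschitz bound on $\rho$, which we obtain by deforming the ball into an ellipsoid.

\begin{lemma}\label{lem:lip}
On $(-1,1)$, the function $\rho$ has a version with Lipschitz constant at most $C\kappa$.
\end{lemma}

\begin{proof}
Let $A:=\operatorname{diag}(e^\varepsilon,e^{-\varepsilon},1,\dots,1)$ and $f:=b\circ A-b$. Then $|f|\le g:=\one_{\{|t|\le d\varepsilon\}}$, and $\ph_s:=b+sf\le b_{d\varepsilon}$ for $s\in[0,1]$. For small $\varepsilon$ we have $\lambda<e^{-d\varepsilon}\lambda_c(b)\le\lambda_c(\ph_s)$, so Proposition~\ref{prop:lace}(c) applies.

For $|t(x)|,|t(y)|\le1$, the bound \eqref{eq:radial} gives
\[
k_{\ph_s}(x,y)\le\big(b_1^{\star2}+b_1^{\star3}+C\vt b_1\big)(x-y)+\kappa .
\]
Also $\tilde g\le Cd\varepsilon\,b$. By Proposition~\ref{prop:lace}(b),(c) and \eqref{eq:thick}, almost every $x$ with $|t(x)|\le1$ satisfies
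\[
|r_b(Ax)-r_b(x)|\le Cd\varepsilon\big(b\star b_4\star b_1+b\star b_4\star b_1^{\star2}+\vt\,b\star b_4+\kappa\big)(x)\le Cd\varepsilon\kappa .
\]
The last step uses \eqref{eq:radial}, \eqref{eq:Young3} and \eqref{eq:Young4}.

We have $t(Ax)=t(x)+d\log|A\omega|$, and $d\log|A\omega|\in(d\varepsilon/2,d\varepsilon]$ on a set of directions of positive measure. By Fubini's theorem there is $a\in(d\varepsilon/2,d\varepsilon]$ such that $|\rho(t+a)-\rho(t)|\le C\kappa a$ for almost every $|t|\le1$. Letting $\varepsilon\to0$ bounds the distributional derivative of $\rho$.
\end{proof}

Deep inside the ball the remainder is no longer small compared with the triangle. There we use a direct bound.

\begin{lemma}\label{lem:deep}
We have $p(t)\le\lambda e^{-\lambda J(t)}$ for almost every $t<0$.
\end{lemma}

\begin{proof}
Let $Y\subset B$ be measurable and symmetric. For small $s\ge0$ put $\ph_s:=b-s\one_Y$ and $\chi_s:=\chi(\lambda,\ph_s)$. By Proposition~\ref{prop:lace},
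\begin{equation}\label{eq:hole}
\frac1{\chi_s}-\frac1{\chi_0}=s\int_Yp+O(s^2)\qquad(s\downarrow0).
\end{equation}

We compare this with Russo's formula for edges, applied in a bounded box that then increases to $\R^d$. It expresses $-\mathrm d\chi_s/\mathrm ds$ as the expected number of triples of vertices $(y,z,x)$ with $z-y\in Y$ such that, without the edge $yz$, we have $0\leftrightarrow y$, $z\leftrightarrow x$ and $y\not\leftrightarrow z$. Here $y=0$ and $x=z$ are allowed.

On this event no point of $\eta$ is adjacent to both $y$ and $z$, which has probability $e^{-\lambda\ph_s^{\star2}(z-y)}$. Conditioning on this has the effect of deleting such points. It can therefore only lower the probability that there are disjoint paths from $0$ to $y$ and from $z$ to $x$. Mecke's equation and the BK inequality give
\[
\chi_0-\chi_s\le\lambda\chi_0^2\int_0^s\!\!\int_Ye^{-\lambda\ph_{s'}^{\star2}(x)}\dd x\dd s' .
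\]
Dividing by $s\chi_0\chi_s$, letting $s\downarrow0$ and using \eqref{eq:hole}, we get $\int_Yp\le\lambda\int_Ye^{-\lambda J}$. Since $Y$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:first}
For almost every $t$,
\[
\big(p(t)-p(0)\big)\operatorname{sgn}t\ge3\lambda^2\cdot0.48\,Q|\ell| .
\]
\end{lemma}

\begin{proof}
Put $t_*:=-3\log d$. For $t\ge t_*$, \eqref{eq:radial} gives $b^{\star3}\le d^3\kappa$ and $J\le d^3\vt$. Hence $|\rho|\le Cd^6\kappa=o(Q)$ there, by Proposition~\ref{prop:lace}(a). Together with Lemma~\ref{lem:lip}, this gives $|\rho(t)-\rho(0)|\le o(Q)|\ell|$ for $t\ge t_*$. In this range the claim follows from \eqref{eq:slope}.

Now let $t<t_*$. By Lemma~\ref{lem:sphere}(b), $J(t)\ge dQ$, whereas $J(0)\le\vt=o(dQ)$. Proposition~\ref{prop:lace}(a) gives $|\rho(t)|+|\rho(0)|\le C(\vt+J(t)^2)$. So there is an absolute constant $\varepsilon_0>0$ such that $J(t)\le\varepsilon_0$ implies
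\[
p(0)-p(t)\ge\tfrac34J(t)-C\vt-CJ(t)^2\ge\tfrac12J(t)\ge\tfrac12dQ .
\]
If instead $J(t)>\varepsilon_0$, then Lemma~\ref{lem:deep} and $p(0)\ge\lambda-C\vt$ give $p(0)-p(t)\ge c$. Both bounds are stronger than required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
Put $f=\ph-b$ and $D=\Delta(\ph)$. By Proposition~\ref{prop:lace}, the function $\Psi(s):=1-1/\chi(\lambda,\ph_s)$ is absolutely continuous on $[0,1]$, and
\[
\Psi'(s)=\int fp-3\lambda^2\big(2s\,f\star f\star b(0)+s^2f^{\star3}(0)\big)+\int f\,(r_{\ph_s}-r_b).
\]
The function $f$ has integral zero and has the sign of $t$. So the first term is at least $3\lambda^2\cdot0.48\,QD$, by Lemma~\ref{lem:first}. The second term is at least $-3\lambda^2\cdot0.27\,QD$, by \eqref{eq:quadT}. The third term is $o(Q)D$, by Proposition~\ref{prop:lace}(c) and \eqref{eq:quadR}.

Since $\lambda\ge\frac12$, we conclude that $\Psi'(s)\ge QD/10$. Integrating from $s$ to $1$ proves the proposition.
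\end{proof}

\appendix
\section{Calculations for the Ball}
\begin{lemma}\label{lem:sphere}
The following hold for large $d$.
\begin{enumerate}[label=(\alph*)]
\item $cd^{-1/2}\vt\le Q\le Cd^{-1/2}\vt$, and $\sigma\{|\omega_1-\frac12|\le a/d\}\le3aQ$ for $0<a\le1$.
\item $J$ is non-increasing, and $-J'(t)=(\frac12+o(1))Qe^{-t/3}$ uniformly for $|t|\le3\log d$.
\item The operator $U$ on $L^2(\sigma)$ with kernel $\one_{\{\omega\cdot\omega'\ge1/2\}}$ acts on the spherical harmonics of degree $k$ by a scalar $\mu_k$. We have $\mu_0=Q$ and $\sup_{k\ge4}|\mu_k|\le(\frac1{16}+o(1))Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $\sigma$, the coordinate $\omega_1$ has density $\nu_d(y)=c_d(1-y^2)^{(d-3)/2}$, where $c_d\sim(d/2\pi)^{1/2}$. Uniformly for $|a|\le2\log d$,
\begin{equation}\label{eq:density}
\nu_d\big(\tfrac12+\tfrac ad\big)=(1+o(1))\,\nu_d(\tfrac12)\,e^{-2a/3}.
\end{equation}
For every $a\ge0$ the left-hand side is at most $\nu_d(\frac12)e^{-a/2}$. By dominated convergence, $Q\sim\frac3{2d}\nu_d(\frac12)$. Together with \eqref{eq:density} and $\frac43e^{2/3}<3$, this gives (a).

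The set $B\cap(B+x)$ consists of two congruent caps. The first coordinate of a uniform point of $B$, divided by $R$, has density $\nu_{d+2}$. Hence, for $|x|\le2R$,
\[
J(t)=2\int_{e^{t/d}/2}^1\nu_{d+2}(y)\dd y,\qquad-J'(t)=\frac{e^{t/d}}d\,\nu_{d+2}\Big(\frac{e^{t/d}}2\Big).
\]
We have $\nu_{d+2}(\frac12)\sim\frac34\nu_d(\frac12)\sim\frac12dQ$. So (b) follows from \eqref{eq:density} with $a=t/2+o(1)$.

For (c) we use the Funk--Hecke formula and Laplace's representation of the normalised Gegenbauer polynomials $G_k$ (see \cite{Mul66}):
\[
\mu_k=\int_{1/2}^1G_k(y)\nu_d(y)\dd y,\qquad G_k(y)=\E\Big[\big(y+\mathrm i\sqrt{1-y^2}\,Z\big)^k\Big].
\]
Here $Z$ is the first coordinate of a uniform point on the unit sphere of $\R^{d-1}$. For $k\ge4$,
\[
|G_k(y)|\le\E\big[(y^2+(1-y^2)Z^2)^2\big]\le y^4+\frac2{d-1}.
\]
The probability density $\nu_d\one_{[1/2,1]}/Q$ concentrates at $\frac12$ as $d\to\infty$, and (c) follows.
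\end{proof}

\begin{thebibliography}{DEFFL}\small
\bibitem[AN84]{AN84} M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984), 107--143.
\bibitem[BBW05]{BBW05} P. Balister, B. Bollob\'as and M. Walters. Continuum percolation with steps in the square or the disc. \emph{Random Structures Algorithms} 26 (2005), 392--403.
\bibitem[Bec75]{Bec75} W. Beckner. Inequalities in Fourier analysis. \emph{Ann. of Math.} 102 (1975), 159--182.
\bibitem[BL76]{BL76} H. J. Brascamp and E. H. Lieb. Best constants in Young's inequality, its converse, and its generalization to more than three functions. \emph{Adv. Math.} 20 (1976), 151--173.
\bibitem[BLL74]{BLL74} H. J. Brascamp, E. H. Lieb and J. M. Luttinger. A general rearrangement inequality for multiple integrals. \emph{J. Funct. Anal.} 17 (1974), 227--237.
\bibitem[CD23]{CD23} A. Caicedo and M. Dickson. Critical exponents for marked random connection models. arXiv:2305.07398.
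\bibitem[Chr17]{Chr17} M. Christ. A sharpened Riesz--Sobolev inequality. arXiv:1706.02007.
\bibitem[DH25]{DH25} M. Dickson and M. Heydenreich. Expansion of the critical intensity for the random connection model. \emph{Combin. Probab. Comput.} 34 (2025), 158--209.
\bibitem[DEFFL]{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank and M. Loss. Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence. arXiv:2209.08651.
\bibitem[DMPS]{DMPS} H. Duminil-Copin, A. Markar, R. Panis and G. Slade. A random walk approach to high-dimensional critical phenomena. arXiv:2605.21438.
\bibitem[FBCMB]{FBCMB} M. Franceschetti, L. Booth, M. Cook, R. Meester and J. Bruck. Percolation in multi-hop wireless networks. Preprint. See also: Continuum percolation with unreliable and spread-out connections. \emph{J. Stat. Phys.} 118 (2005), 721--734.
\bibitem[FL19]{FL19} R. L. Frank and E. H. Lieb. A note on a theorem of M. Christ. arXiv:1909.04598.
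\bibitem[Gar02]{Gar02} R. J. Gardner. The Brunn--Minkowski inequality. \emph{Bull. Amer. Math. Soc.} 39 (2002), 355--405.
\bibitem[HS90]{HS90} T. Hara and G. Slade. Mean-field critical behaviour for percolation in high dimensions. \emph{Comm. Math. Phys.} 128 (1990), 333--391.
\bibitem[HHLM]{HHLM} M. Heydenreich, R. van der Hofstad, G. Last and K. Matzke. Lace expansion and mean-field behavior for the random connection model. arXiv:1908.11356.
\bibitem[Jon01]{Jon01} J. Jonasson. Optimization of shape in continuum percolation. \emph{Ann. Probab.} 29 (2001), 624--635.
\bibitem[Mee95]{Mee95} R. Meester. Equality of critical densities in continuum percolation. \emph{J. Appl. Probab.} 32 (1995), 90--104.
\bibitem[MPS97]{MPS97} R. Meester, M. D. Penrose and A. Sarkar. The random connection model in high dimensions. \emph{Statist. Probab. Lett.} 35 (1997), 145--153.
\bibitem[M\"ul66]{Mul66} C. M\"uller. \emph{Spherical Harmonics}. Lecture Notes in Mathematics 17, Springer, 1966.
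\bibitem[Pen91]{Pen91} M. D. Penrose. On a continuum percolation model. \emph{Adv. in Appl. Probab.} 23 (1991), 536--556.
\bibitem[RT02]{RT02} R. Roy and H. Tanemura. Critical intensities of Boolean models with different underlying convex shapes. \emph{Adv. in Appl. Probab.} 34 (2002), 48--57.
\bibitem[TJ13]{TJ13} S. Torquato and Y. Jiao. Effect of dimensionality on the percolation threshold of overlapping nonspherical hyperparticles. \emph{Phys. Rev. E} 87 (2013), 022111.
\bibitem[Vol13]{Vol13} A. Vol\v ci\v c. Random Steiner symmetrizations of sets and functions. \emph{Calc. Var. Partial Differential Equations} 46 (2013), 555--569.
\end{thebibliography}

\end{document}
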